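\documentclass[12pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Weighted $\ell^p$-homology of groups of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the polynomially weighted $\ell^p$-homology of Engel and L\"oh is independent of $p\in(1,\infty]$ for every finitely generated group, and we compute it. It is ordinary homology for groups of polynomial growth, and it vanishes in all positive degrees for all other groups. The same holds for a version with absolutely convergent chains.
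\end{abstract}

\tableofcontents

\section{Introduction}

Fix a finitely generated group $G$ and a word metric on it. We begin by recalling the homology theory that we are going to compute.

A chain in the bar complex $C_*(G;\IC)$ is a finitely supported function on the set of simplices $[e,g_1,\dots,g_k]$. For $n\in\IN$ and $p\in[1,\infty]$, let $\|c\|_{n,p}$ be the $\ell^p$-norm of the function $(1+\diam)^n\cdot c$. Completing with respect to all the norms $\|c\|_{n,p}+\|\partial c\|_{n,p}$, $n\in\IN$, gives a complex $C^p_*(G)$ of Fr\'echet spaces, with homology $H^p_*(G)$.

This construction is due to Engel and L\"oh \cite{EL}. They proved that $H^p_*(G)\to H^q_*(G)$ is an isomorphism for $1<p<q<\infty$ if the growth of $G$ is polynomial or exponential. They asked what happens for intermediate growth and at the two endpoints. We remove the growth hypothesis, include $q=\infty$, and determine the homology.

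\begin{mainthm*}[Theorem~\ref{thm:comparison}, Corollaries~\ref{cor:computation} and~\ref{cor:endpoint}]
The following hold for every finitely generated group $G$.
\begin{enumerate}
\item For $1<p<q\le\infty$, the canonical map $C^p_*(G)\to C^q_*(G)$ is a chain homotopy equivalence. In particular, $H^p_*(G)\cong H^q_*(G)$.
\item For $p\in(1,\infty]$ and $k\ge1$,
\[
H^p_k(G)\cong
\begin{cases}
H_k(G;\IC)&\text{if $G$ has polynomial growth,}\\
0&\text{otherwise.}
\end{cases}
\]
\item For $q\in(1,\infty]$, the map $H^1_*(G)\to H^q_*(G)$ is an isomorphism if and only if $G$ has polynomial growth or the polynomially bounded cohomology of $G$ with coefficients in $\IC$ vanishes in all positive degrees.
\end{enumerate}
\end{mainthm*}

The range in the first part is optimal: the comparison with $p=1$ fails for every group of superpolynomial growth with infinite abelianisation. The first part also holds with any unbounded, non-decreasing, submultiplicative weight in place of $r\mapsto 1+r$.

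The reason for the vanishing is simple. If $p>1$ and $G$ does not have polynomial growth, then the graph of the boundary operator is dense in degrees $k\geq 2$. An element of $C^p_k(G)$ is therefore an arbitrary \emph{pair} of rapidly decreasing functions, one on the $k$-simplices and one on the $(k-1)$-simplices.

One might suspect that the result is only an effect of this way of completing. We show that it is not (Theorem~\ref{thm:absolute}). The homology stays the same if chains are required to be functions whose boundaries are given by absolutely convergent sums. Indeed, on a group of superpolynomial growth, every cycle of positive degree with finite mass around each edge bounds a rapidly decreasing chain, however fast the cycle itself grows. If one also requires finite total mass, the homology is again independent of $p\in(1,\infty]$, but for superpolynomial growth it is now the $\ell^1$-homology of~$G$.

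\paragraph{Relation to the strong Novikov conjecture}
A group of type $F_\infty$ is \emph{polynomially contractible} if its Dehn functions in all dimensions have polynomial upper bounds. For such groups, of polynomial or exponential growth, Engel and L\"oh deduce the strong Novikov conjecture from the injectivity of $H^1_*(G)\to H^p_*(G)$ for some $p\in(1,\infty)$. They also show that this map is zero in degree~$1$ for the free group of rank~$2$ \cite[Theorem~4.1]{EL}, and they expect such vanishing to be widespread. We can now say exactly when their injectivity hypothesis holds.

\begin{cor*}
Let $G$ be of type $F_\infty$ and polynomially contractible, and let $p\in(1,\infty]$. Then $H^1_*(G)\to H^p_*(G)$ is injective if and only if $G$ is virtually nilpotent or $H_k(G;\IC)=0$ for all $k\ge1$.
\end{cor*}

\begin{proof}
By Gromov's theorem \cite{GromovGrowth}, $G$ has polynomial growth if and only if it is virtually nilpotent. In that case the map is an isomorphism. Otherwise its target is zero in positive degrees, its source is $H_*(G;\IC)$ by Theorem~\ref{thm:p1}, and it is the identity of $\IC$ in degree~$0$.
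\end{proof}

\paragraph{Questions}
The introduction of \cite{EL} lists four questions. Our results answer them as follows.
\begin{itemize}
\item The comparison theorem holds for groups of intermediate growth.
\item It always extends to $q=\infty$. For superpolynomial growth, the isomorphism extends to $p=1$ exactly when $H^1_*(G)$ vanishes in positive degrees.
\item For $p>1$, each of the maps $H^1_k(G)\to H^p_k(G)$ and $H_k(G;\IC)\to H^p_k(G)$ with $k\geq 1$ is injective exactly when $G$ has polynomial growth or the source is zero.
\item For $p>1$ and $k\ge1$, we have $H^p_k(G)\neq0$ exactly when $G$ has polynomial growth and $H_k(G;\IC)\neq0$. All classes then come from ordinary homology.
\end{itemize}
The last question was also asked for $p=1$. We do not compute $H^1_*(G)$ for any new groups.

\paragraph{Related work}
\begin{itemize}
\item The case of polynomial growth is known: the comparison is \cite[Proposition~2.6]{EL}, and the identification with ordinary homology follows from \cite{Engel}. Jolissaint \cite{Jolissaint} showed that the $\ell^1$- and $\ell^2$-spaces of rapidly decreasing functions on a group agree exactly for polynomial growth.
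\item Diffusion of chains goes back to Gromov \cite{GromovVolume}. The idea of lowering weighted $\ell^p$-norms by averaging over cone points is taken from \cite[Section~3]{EL}. In Section~\ref{sec:absolute} we combine it with the classical recursion for barycentric subdivision \cite[proof of Proposition~2.21]{Hatcher}.
\item The theory for $p=1$ and its dual, polynomially bounded cohomology, have been studied by Connes and Moscovici \cite{CM}, Meyer \cite{MeyerComb,MeyerEmb}, Ogle \cite{Ogle}, Ji and Ramsey \cite{JR}, and Engel \cite{Engel}.
\item Gournay \cite{Gournay} uses transport of measures to prove vanishing results for reduced $\ell^p$-cohomology in degree~$1$. That is a different theory, with coefficients in $\ell^p G$.
\end{itemize}

\paragraph{Overview of this article}
Section~\ref{sec:norms} fixes notation and recalls what is known for $p=1$ and for slow growth. The Main Theorem is proved in Section~\ref{sec:comparison}. Section~\ref{sec:absolute} treats absolutely convergent chains.

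\section{Weighted \texorpdfstring{$\ell^p$}{lp}-norms on the bar complex}\label{sec:norms}

\subsection{Definition and basic properties}

Throughout, $\IN=\{0,1,\dots\}$ and $G$ is a finitely generated group with word length $|\cdot|$. We write $B(r)=\{g\in G\mid |g|\le r\}$ and $\beta(r)=|B(r)|$. \emph{Superpolynomial growth} only means that $\beta$ is not bounded by a polynomial. For $p\in(1,\infty]$, the conjugate exponent is $p'\in[1,\infty)$.

The set of \emph{$k$-simplices} is $\Sigma_k:=G\backslash G^{k+1}$, where $G$ acts by diagonal left multiplication. We denote the class of $x=(x_0,\dots,x_k)$ by $[x]$, and its diameter is that of $\{x_0,\dots,x_k\}$. At most $\beta(r)^k$ simplices in $\Sigma_k$ have diameter at most $r$. Since $G$ acts freely on itself,
\begin{equation}\label{eq:injective}
z\longmapsto[z,u]\quad\text{is injective on $G$ for every non-empty tuple $u$.}
\end{equation}

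For $I\subset\{0,\dots,k\}$, let $x_I$ be the subtuple of $x$ indexed by $I$. If $I\neq\emptyset$, we have the face map $\pi_I[x]:=[x_I]$. It acts on functions by
\[
(\pi_Ic)(\tau):=\sum_{\pi_I\sigma=\tau}c(\sigma),
\]
provided that $c\ge0$ or that these sums converge absolutely. The bar complex $C_k(G;\IC)$ consists of the finitely supported functions on $\Sigma_k$, with
\begin{equation}\label{eq:boundary}
\partial=\sum_{i=0}^k(-1)^i\,\pi_{\{0,\dots,k\}\setminus\{i\}}
\end{equation}
for $k\geq1$. Note that $C_0(G;\IC)=\IC$ and that $\partial=0$ in degree~$1$.

\begin{defn}[weighted norms]
A \emph{weight} is an unbounded non-decreasing function $\omega\colon\IN\to[1,\infty)$ with $\omega(r+s)\le\omega(r)\,\omega(s)$. For $c\colon\Sigma_k\to\IC$, real $n\ge0$ and $p\in[1,\infty]$, we put
\[
\|c\|_{n,p}:=\bigl\|\omega(\diam)^n\cdot c\bigr\|_{\ell^p(\Sigma_k)}.
\]
Let $\cS^p_k$ be the Fr\'echet space of functions with $\|c\|_{n,p}<\infty$ for all $n$, and let $\cS^p_{-1}:=0$.

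The completion of $C_k(G;\IC)$ with respect to the norms $\|c\|_{n,p}+\|\partial c\|_{n,p}$, $n\in\IN$, is denoted by $C^p_k(G,\omega)$, and the resulting homology by $H^p_k(G,\omega)$. For $\omega(r)=1+r$ we write $C^p_k(G)$ and $H^p_k(G)$.
\end{defn}

\begin{rem}
In \cite{EL}, the coefficients are multiplied by $\diam^{n/p}$, or by $\diam^n$ if $p=\infty$, with $n=0$ giving the unweighted norm. Because $\max(1,r^t)\le(1+r)^t\le2^t\max(1,r^t)$, those norms define the same completion $C^p_*(G)$.
\end{rem}

From now on a weight $\omega$ is fixed. The norms $\|\cdot\|_{n,p}$ increase with $n$ and decrease with $p$. Finitely supported functions are dense in $\cS^p_k$, also for $p=\infty$, since
\[
\|c\cdot1_{\{\diam>r\}}\|_{n,p}\le\omega(r)^{-1}\,\|c\|_{n+1,p}.
\]
By its definition, $C^p_k(G,\omega)$ is the closure of the graph
\[
\Gamma_k:=\{(c,\partial c)\mid c\in C_k(G;\IC)\}\subset\cS^p_k\oplus\cS^p_{k-1}.
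\]
The boundary operator sends $(c,\partial c)$ to $(\partial c,0)$. Its continuous extension is therefore
\begin{equation}\label{eq:shift}
\partial(a,b)=(b,0).
\end{equation}
For $p<q$, the canonical map $C^p_*(G,\omega)\to C^q_*(G,\omega)$ is induced by the inclusions $\cS^p_k\subset\cS^q_k$. Chain maps and chain homotopies between complexes of Fr\'echet spaces are always meant to be continuous.

\subsection{The case \texorpdfstring{$p=1$}{p=1}}

Passing to a face does not increase the diameter, so
\begin{equation}\label{eq:face1}
\bigl\|\pi_I|c|\bigr\|_{n,1}\le\|c\|_{n,1}.
\end{equation}
Hence $\partial$ is continuous on $\cS^1_*$, and we identify $C^1_*(G,\omega)$ with $\cS^1_*$. The topological dual of $C^1_k(G)$ is the space of functions on $\Sigma_k$ that are bounded by a polynomial in the diameter. The cohomology of this dual complex is the \emph{polynomially bounded cohomology} $H^*_{\mathrm{pol}}(G;\IC)$. We will use the following known result.

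\begin{thm}[{\cite[Corollary~4.4]{Engel}, see also \cite[Theorem~2.4]{EL}}]\label{thm:p1}
For every polynomially contractible group $G$ of type $F_\infty$, the inclusion of the bar complex into $C^1_*(G)$ induces an isomorphism $H_*(G;\IC)\cong H^1_*(G)$.
\end{thm}

Hyperbolic groups and finitely generated virtually nilpotent groups satisfy the hypothesis \cite[Diagram~(1.1)]{Engel}. For nilpotent groups see also \cite{MeyerEmb,JR,Pallier}.

\subsection{Comparison when the weight dominates the growth}

We say that $\omega$ \emph{dominates the growth} of $G$ if $\beta\le C\cdot\omega^d$ for some $C,d>0$. For $\omega(r)=1+r$, this means that $G$ has polynomial growth.

\begin{lem}\label{lem:series}
The weight $\omega$ dominates the growth of $G$ if and only if $\sum_{g\in G}\omega(|g|)^{-s}<\infty$ for some $s>0$.
\end{lem}

\begin{proof}
The series is at least $\beta(r)\,\omega(r)^{-s}$ for every $r$, which proves one implication. For the other, list the elements of $G$ as $g_1,g_2,\dots$ by non-decreasing length. Then $i\le\beta(|g_i|)\le C\,\omega(|g_i|)^d$, so the series converges for $s=2d$.
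\end{proof}

For the polynomial weight, the next statement is \cite[Proposition~2.6]{EL}.

\begin{prop}\label{prop:dominated}
If $\omega$ dominates the growth of $G$, then $\cS^p_k=\cS^1_k$ and $C^p_k(G,\omega)=C^1_k(G,\omega)$ as Fr\'echet spaces, for all $k\in\IN$ and $p\in[1,\infty]$.
\end{prop}

\begin{proof}
Choose $s$ with $Z:=\sum_g\omega(|g|)^{-s}<\infty$. Since $\diam[e,g_1,\dots,g_k]\ge|g_i|$ for all $i$, we have $\sum_{\sigma\in\Sigma_k}\omega(\diam\sigma)^{-ks}\le Z^k$. Thus
\[
\|c\|_{n,p}\le\|c\|_{n,1}\le Z^k\,\|c\|_{n+ks,\infty}\le Z^k\,\|c\|_{n+ks,p}.\qedhere
\]
\end{proof}

\section{Comparison in the range \texorpdfstring{$(1,\infty]$}{(1,infty]}}\label{sec:comparison}

Consider a complex of Fr\'echet spaces that is $\IC$ in degree~$0$ and has $\partial=0$ in degree~$1$. We call it \emph{contractible in positive degrees} if there is a continuous linear map $h$ of degree~$1$ that vanishes in degree~$0$ and satisfies $\partial h+h\partial=\id$ in all positive degrees. A chain map between two such complexes that is the identity in degree~$0$ is a chain homotopy equivalence. A homotopy inverse is given by the identity in degree~$0$ and by zero in all other degrees.

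\begin{thm}\label{thm:comparison}
Let $G$ be a finitely generated group and let $\omega$ be a weight.
\begin{enumerate}
\item If $\omega$ does not dominate the growth of $G$ and $p\in(1,\infty]$, then
\[
C^p_k(G,\omega)=\cS^p_k\oplus\cS^p_{k-1}\qquad\text{for all }k\ge2,
\]
and $C^p_*(G,\omega)$ is contractible in positive degrees.
\item Whatever the growth of $G$, the map $C^p_*(G,\omega)\to C^q_*(G,\omega)$ is a chain homotopy equivalence for $1<p<q\le\infty$.
\end{enumerate}
\end{thm}

The theorem rests on the following alternative for a single norm, which we prove in Section~\ref{subsec:diffusion}.

\begin{prop}\label{prop:dense}
Let $p\in(1,\infty]$, $n\ge0$ and $k\ge2$, and put $Z:=\sum_{g\in G}\omega(|g|)^{-np'}$.
\begin{enumerate}
\item If $Z=\infty$, then $\Gamma_k$ is dense in $C_k(G;\IC)\oplus C_{k-1}(G;\IC)$ for the norm $(a,b)\mapsto\|a\|_{n,p}+\|b\|_{n,p}$.
\item If $Z<\infty$, then $c\mapsto(\partial c)(\tau)$ is $\|\cdot\|_{n,p}$-bounded for every $\tau\in\Sigma_{k-1}$. In particular, $\partial$ is closable with respect to $\|\cdot\|_{n,p}$.
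\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
\emph{Ad 1.} By Lemma~\ref{lem:series}, the first case of Proposition~\ref{prop:dense} applies for every $n$. The norms increase with $n$, and finite chains are dense in $\cS^p_*$. Hence $\Gamma_k$ is dense in the Fr\'echet space $\cS^p_k\oplus\cS^p_{k-1}$ for $k\ge2$. In degree~$1$ we have $C^p_1(G,\omega)=\cS^p_1\oplus0$.

For $k\ge1$ we can therefore define the continuous map
\[
h\colon C^p_k(G,\omega)\longrightarrow C^p_{k+1}(G,\omega),\qquad(a,b)\longmapsto(0,a).
\]
We let $h=0$ in degree~$0$. By~\eqref{eq:shift},
\[
(\partial h+h\partial)(a,b)=(a,0)+(0,b)=(a,b)
\]
for all $k\ge1$; for $k=1$ this uses $b=0$.

\emph{Ad 2.} If $\omega$ dominates the growth, apply Proposition~\ref{prop:dominated}. Otherwise both complexes are contractible in positive degrees, and the map is the identity in degree~$0$.
\end{proof}

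\begin{cor}\label{cor:computation}
Let $p\in(1,\infty]$. If $G$ has polynomial growth, then $H_*(G;\IC)\to H^p_*(G)$ is an isomorphism. Otherwise $H^p_k(G)=0$ for all $k\ge1$.
\end{cor}

\begin{proof}
A group of polynomial growth is virtually nilpotent \cite{GromovGrowth}, so the first claim follows from Theorem~\ref{thm:p1} and Proposition~\ref{prop:dominated}. The second follows from Theorem~\ref{thm:comparison}.
\end{proof}

\subsection{Diffusion}\label{subsec:diffusion}

We cone off one fixed simplex and spread the cone point over larger and larger sets. The cone then tends to zero, and so do all of its faces except the base.

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
\emph{Ad 1.} For $R\in\IN$, let $Z_R:=\sum_{z\in B(R)}\omega(|z|)^{-np'}$, and consider the probability measure
\[
\nu_R(z):=Z_R^{-1}\,\omega(|z|)^{-np'}\qquad(z\in B(R)).
\]
We have
\[
\bigl\|\omega(|\cdot|)^n\cdot\nu_R\bigr\|_{\ell^p(B(R))}=Z_R^{-1/p'}.
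\]
For $p=\infty$ this is immediate, and for $p<\infty$ it follows from $p(1-p')=-p'$.

For a non-empty tuple $u$, put $[\nu_R,u]:=\sum_{z\in B(R)}\nu_R(z)\,[z,u]$. If the entries of $u$ lie in $B(t)$, then $\diam[z,u]\le|z|+2t$. Together with~\eqref{eq:injective} and $Z_R\to\infty$, this gives
\begin{equation}\label{eq:smallcone}
\bigl\|[\nu_R,u]\bigr\|_{n,p}\le\omega(2t)^n\,Z_R^{-1/p'}\longrightarrow0\qquad(R\to\infty).
\end{equation}

Now let $x=(x_0,\dots,x_{k-1})\in G^k$ and $c_R:=[\nu_R,x]\in C_k(G;\IC)$. Then
\[
\partial c_R=[x]-\sum_{i=0}^{k-1}(-1)^i\,[\nu_R,x_0,\dots,\widehat{x_i},\dots,x_{k-1}].
\]
As $k\ge2$, each of the tuples $(x_0,\dots,\widehat{x_i},\dots,x_{k-1})$ is non-empty. So~\eqref{eq:smallcone} shows that $(c_R,\partial c_R)\to(0,[x])$. By linearity, the closure of $\Gamma_k$ contains $0\oplus C_{k-1}(G;\IC)$. It then contains every pair $(a,b)=(a,\partial a)+(0,b-\partial a)$ of finite chains.

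\emph{Ad 2.} Write $\tau=[x]$ with $x_0=e$. The simplices with $i$-th face $\tau$ are obtained, each exactly once, by inserting an element $z\in G$ into $x$ at position $i$. Such a simplex has diameter at least $|z|$. H\"older's inequality yields $|(\partial c)(\tau)|\le(k+1)\,Z^{1/p'}\,\|c\|_{n,p}$.
\end{proof}

\begin{rem}[a single norm]
Whenever $Z=\infty$, the homotopy $(a,b)\mapsto(0,a)$ also contracts, in positive degrees, the Banach completion for the single norm $\|c\|_{n,p}+\|\partial c\|_{n,p}$. For $\omega(r)=1+r$, this applies to all $n\geq0$ and $p>1$ if $G$ has superpolynomial growth. If $\beta(r)$ is comparable to $r^d$ with $d\ge1$, then $Z=\infty$ exactly when $np'\le d$.
\end{rem}

\subsection{The endpoint \texorpdfstring{$p=1$}{p=1}}

For polynomial growth, Proposition~\ref{prop:dominated} already includes $p=1$. The remaining case is as follows.

\begin{cor}\label{cor:endpoint}
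Let $G$ have superpolynomial growth and let $q\in(1,\infty]$. The following are equivalent.
\begin{enumerate}
\item The map $H^1_*(G)\to H^q_*(G)$ is an isomorphism.
\item The map $H^1_*(G)\to H^q_*(G)$ is injective.
\item $H^1_k(G)=0$ for all $k\ge1$.
\item $H^k_{\mathrm{pol}}(G;\IC)=0$ for all $k\ge1$.
\end{enumerate}
\end{cor}

\begin{proof}
The first three conditions are equivalent by Corollary~\ref{cor:computation}. The third says that the complex $\dots\to\cS^1_2\to\cS^1_1\to0$ is exact, and the fourth says that its dual is exact.

These are equivalent by the usual duality argument. If the complex is exact, then so is its dual, by the open mapping theorem and the Hahn--Banach theorem. Conversely, suppose that the dual is exact. By the Hahn--Banach theorem, the boundaries are dense in the cycles. The coboundary operators have weak-$*$ closed images, so the boundary operators have closed images, by the closed range theorem for Fr\'echet spaces \cite[IV.7.7]{Schaefer}. Hence the complex is exact.
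\end{proof}

Both possibilities occur. The group $\IZ/2*\IZ/3$ is hyperbolic, has exponential growth and has no complex homology in positive degrees. By Theorem~\ref{thm:p1}, its homology $H^p_*$ is the same for all $p\in[1,\infty]$. On the other hand, a non-zero homomorphism $G\to\IZ$ defines a non-zero class in $H^1_{\mathrm{pol}}(G;\IC)$. So the conditions fail whenever $G$ has infinite abelianisation, for example for the product of $\IZ$ with a group of intermediate growth.

\section{A vanishing result for absolutely convergent chains}\label{sec:absolute}

The contraction in Section~\ref{sec:comparison} uses the elements $(0,a)$, which have a non-zero boundary although all their coefficients vanish. We now consider complexes that have no such elements.

For $k\ge1$ and $c\colon\Sigma_k\to\IC$, put
\[
M_r(c):=\max_{|I|\ge2}\ \sum_{\diam(\pi_I\sigma)\le r}|c(\sigma)|,
\qquad
N_{n,p}(c):=\max_{|I|\ge2}\ \bigl\|\pi_I|c|\bigr\|_{n,p},
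\]
where $I$ runs through subsets of $\{0,\dots,k\}$, including the whole set. We call $c$ \emph{locally summable} if $M_r(c)<\infty$ for all $r\in\IN$. Equivalently, $\pi_I|c|$ is finite everywhere whenever $|I|\ge2$. It is enough to check this for $|I|=2$, so the condition says that $c$ has finite mass around each edge.

If $c$ is locally summable and $k\ge2$, then~\eqref{eq:boundary} defines $\partial c$ by absolutely convergent sums, and
\begin{equation}\label{eq:dbounded}
M_r(\partial c)\le(k+1)\,M_r(c),\qquad N_{n,p}(\partial c)\le(k+1)\,N_{n,p}(c).
\end{equation}
As in the bar complex, we let $\partial=0$ in degree~$1$ and take $\IC$ in degree~$0$. By Fubini's theorem $\partial\partial=0$, so the locally summable chains form a complex.

\begin{defn}[absolutely convergent chains]
For $p\in[1,\infty]$ we define subcomplexes $L^p_*\subset A^p_*\subset W^p_*$ of the complex of locally summable chains. They are $\IC$ in degree~$0$, and for $k\ge1$
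\begin{align*}
W^p_k&:=\{c\in\cS^p_k\mid c\text{ is locally summable and }\partial c\in\cS^p_{k-1}\},\\
A^p_k&:=\{c\colon\Sigma_k\to\IC\mid N_{n,p}(c)<\infty\text{ for all }n\},\\
L^p_k&:=A^p_k\cap\ell^1(\Sigma_k).
\end{align*}
We give $A^p_k$ the norms $N_{n,p}$, and $L^p_k$ the norms $N_{n,p}+\|\cdot\|_{0,1}$.
\end{defn}

Thus the decay of the boundary of a chain in $W^p_*$ may come from cancellation, whereas in $A^p_*$ all faces of positive dimension have to decay without any cancellation. By Fatou's lemma and~\eqref{eq:dbounded}, $A^p_*$ and $L^p_*$ are complexes of Fr\'echet spaces. Recall that the homology of the unweighted complex $\ell^1(\Sigma_*)$ is the \emph{$\ell^1$-homology} of $G$ \cite{MM}.

\begin{thm}\label{thm:absolute}
Let $p\in(1,\infty]$. If $\omega$ dominates the growth of $G$, then $L^p_*=A^p_*=W^p_*=C^1_*(G,\omega)$. Otherwise the following hold.
\begin{enumerate}
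\item The complex $A^p_*$ is contractible in positive degrees.
\item Every locally summable cycle of degree $k\ge1$ is the boundary of a locally summable chain in $\bigcap_{q>1}\cS^q_{k+1}$. In particular, $H_k(W^p_*)=0$ for $k\ge1$.
\item The inclusion $L^p_*\to\ell^1(\Sigma_*)$ is a chain homotopy equivalence.
\end{enumerate}
Consequently, for every $G$ and $\omega$ we have $H_*(A^p_*)\cong H_*(W^p_*)\cong H^p_*(G,\omega)$. For each of the three complexes, the inclusion given by $1<p<q\le\infty$ induces an isomorphism in homology.
\end{thm}

The homology in the third part need not vanish. For instance, the fundamental class of a closed oriented hyperbolic surface is non-zero in $\ell^1$-homology, because it pairs non-trivially with the bounded area cocycle.

To state the chain-level result behind the theorem, let $\lambda\colon\IN\to[1,\infty)$ be an arbitrary function, and put
\[
\|c\|_\lambda:=\sup_{r\in\IN}\frac{M_r(c)}{\lambda(r)}.
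\]
By~\eqref{eq:dbounded}, the chains with $\|c\|_\lambda<\infty$ form a complex $V^\lambda_*$, where again $V^\lambda_0:=\IC$.

\begin{prop}\label{prop:subdivision}
Suppose that $\omega$ does not dominate the growth of $G$. For every $\lambda$ there are linear maps $D_j$ of degree~$0$ and $T_j$ of degree~$1$, for $j\ge1$, from $V^\lambda_*$ to the locally summable chains, with the following properties. In degree~$0$ we have $D_j=\id$ and $T_j=0$. With $D_0:=\id$, we have
\begin{equation}\label{eq:identities}
\partial D_j=D_j\partial,\qquad\partial T_j+T_j\partial=D_{j-1}-D_j.
\end{equation}
For all $k\ge1$, $n\ge0$ and $p\in(1,\infty]$ there is a constant $K$ such that, for all $c\in V^\lambda_k$ and $j\ge1$,
\begin{align}
N_{n,p}(D_jc)+N_{n,p}(T_{j+1}c)&\le K\cdot2^{-j}\cdot\|c\|_\lambda,\label{eq:est1}\\
\|T_1c\|_{n,p}&\le K\cdot\|c\|_\lambda,\label{eq:est2}\\
N_{n,p}(T_1c)&\le K\cdot\bigl(\|c\|_\lambda+N_{n,p}(c)\bigr),\label{eq:est3}\\
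\|D_1c\|_{0,1}+\|T_1c\|_{0,1}&\le K\cdot\|c\|_{0,1}.\label{eq:est4}
\end{align}
\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:absolute}]
If $\omega$ dominates the growth, then~\eqref{eq:face1} and Proposition~\ref{prop:dominated} give $\cS^1_k\subset L^p_k\subset A^p_k\subset W^p_k\subset\cS^p_k=\cS^1_k$. Suppose from now on that it does not.

For a given $\lambda$ and $c\in V^\lambda_k$, put
\[
hc:=T_1c+\sum_{j\ge2}T_jc.
\]
In degree~$0$ this is zero. Let $k\ge1$. By~\eqref{eq:est1}, the series converges in $A^q_{k+1}$ for every $q>1$, and $D_jc\to0$ in $A^q_k$. Since $\partial$ is continuous on $A^q_*$, we may sum~\eqref{eq:identities} over $j$ and obtain
\begin{equation}\label{eq:contraction}
\partial hc+h\partial c=c.
\end{equation}
The three assertions correspond to three choices of $\lambda$.

\emph{Ad 1.} Take $\lambda:=\beta$. If $\diam(\pi_I\sigma)\le r$ and $J\subset I$ has two elements, then $\pi_J\sigma$ is one of the $\beta(r)$ edges of length at most $r$. Hence $\|c\|_\lambda\le N_{0,\infty}(c)\le N_{n,p}(c)$, and so $A^p_*\subset V^\lambda_*$. Estimates~\eqref{eq:est1} and~\eqref{eq:est3} give $N_{n,p}(hc)\le3K\,N_{n,p}(c)$. By~\eqref{eq:contraction}, $h$ is the required contraction.

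\emph{Ad 2.} Given a locally summable cycle $c$, take $\lambda(r):=1+M_r(c)$. Then $hc$ is locally summable, and $\partial hc=c$ by~\eqref{eq:contraction}. By~\eqref{eq:est1} and~\eqref{eq:est2}, $hc$ lies in $\cS^q_{k+1}$ for all $q>1$. If $c\in W^p_k$, it follows that $hc\in W^p_{k+1}$.

\emph{Ad 3.} Take $\lambda:=1$, so that $\|c\|_\lambda\le\|c\|_{0,1}$. By~\eqref{eq:est1} and~\eqref{eq:est4}, $D_1$ is a continuous chain map $\ell^1(\Sigma_*)\to L^p_*$. By~\eqref{eq:est3} and~\eqref{eq:est4}, $T_1$ acts continuously on both $\ell^1(\Sigma_*)$ and $L^p_*$. Since $\partial T_1+T_1\partial=\id-D_1$, the map $D_1$ is a homotopy inverse of the inclusion.
\end{proof}

\subsection{Diffused subdivision}

The map $D_j$ will be a barycentric subdivision that keeps the original vertices and spreads every other barycentre over a large ball. In \cite{EL}, the radius of diffusion is a fixed power of the diameter of the simplex, and exponential growth is used to control the accumulation of coefficients. We impose no upper bound on the radius. We can afford this because, along a suitable sequence of radii, the gain from diffusion outweighs every power of $\omega$.

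For the rest of this section, fix $\lambda$ and assume that $\omega$ does not dominate the growth of $G$. Then $\beta/\omega^d$ is unbounded for every $d$. So we can choose positive integers $R_1<R_2<\dots$ with
\[
\beta(R_m)\ge\bigl(2\,\lambda(m)\,\omega(R_m)\bigr)^{m^2}.
\]
Note that $R_m\ge m$. For all $n\ge0$ and $p\in(1,\infty]$ there is a constant $K_0=K_0(n,p)$ with
\begin{equation}\label{eq:radii}
\lambda(m)\,\omega(R_m)^{3n}\,\beta(R_m)^{-1/p'}\le K_0\cdot2^{-m}\qquad\text{for all }m\ge1,
\end{equation}
because the left-hand side is at most $2^{-m}$ as soon as $m\ge\max(p',3n)$.

We first work in the homogeneous bar resolution $\IC[G^{k+1}]=\IC[G]^{\otimes(k+1)}$, augmented by $\IC$ in degree $-1$. Its coinvariants in degree $k\geq0$ are $C_k(G;\IC)$. If $\mu\in\IC[G]$ is a probability measure and $u$ is a chain of degree at least $0$, then
\begin{equation}\label{eq:cone}
\partial(\mu\otimes u)=u-\mu\otimes\partial u.
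\end{equation}

\begin{defn}[diffused subdivision]
For $j\ge1$ and $x=(x_0,\dots,x_k)$ with $k\ge1$, let $\mu_j(x)$ be the uniform probability measure on the ball $x_0\cdot B(R_{j+\diam x})$. Put $D_0:=\id$. For $j\ge1$, put $D_j:=\id$ and $T_j:=0$ in degrees $-1$ and $0$, and define recursively in positive degrees
\begin{align*}
D_jx&:=\mu_j(x)\otimes D_j\partial x,\\
T_jx&:=\mu_j(x)\otimes\bigl(D_{j-1}x-D_jx-T_j\partial x\bigr).
\end{align*}
\end{defn}

These linear maps are $G$-equivariant, so they descend to $C_*(G;\IC)$.

\begin{lem}\label{lem:identities}
The identities~\eqref{eq:identities} hold on finite chains.
\end{lem}

\begin{proof}
We argue in the resolution, by induction on the degree. Degrees $-1$ and $0$ are clear. Let $x$ have positive degree. By induction, $\partial D_j\partial x=D_j\partial\partial x=0$, so~\eqref{eq:cone} gives $\partial D_jx=D_j\partial x$. Next, put $u:=D_{j-1}x-D_jx-T_j\partial x$. By induction,
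\[
\partial u=(D_{j-1}-D_j-\partial T_j)\,\partial x=T_j\partial\partial x=0.
\]
Hence $\partial T_jx=u$ by~\eqref{eq:cone}.
\end{proof}

To estimate $D_j$ and $T_j$, we split them into pieces with non-negative coefficients.

\begin{defn}[elementary operators]
Let $k\ge1$. An \emph{elementary operator} on $k$-chains is a linear map of the form
\[
Px=\mu_{j_1}(x_{I_1})\otimes\dots\otimes\mu_{j_l}(x_{I_l})\otimes x_J\qquad(x\in G^{k+1}),
\]
where the data do not depend on $x$ and satisfy $l\ge1$ and
\[
j_1\ge\dots\ge j_l\ge1,\qquad\{0,\dots,k\}\supseteq I_1\supseteq\dots\supseteq I_l\supseteq J,\qquad|I_l|\ge2,\qquad l+|J|\ge2.
\]
We call $j_1,\dots,j_l$ the \emph{levels} of $P$, and we call $J$, which may be empty, its \emph{base}.
\end{defn}

An elementary operator is equivariant. It sends each simplex in $\Sigma_k$ to a finitely supported probability measure on $\Sigma_{l+|J|-1}$. So $P|c|:=\sum_\sigma|c(\sigma)|\,P\sigma$ is defined, with values in $[0,\infty]$, for every function $c$ on $\Sigma_k$.

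\begin{lem}[decomposition]\label{lem:decomposition}
Let $k,j\ge1$.
\begin{enumerate}
\item On $k$-chains, each of $D_j$ and $T_j$ is a sum, with signs, of at most $2k\,(k+1)!$ elementary operators.
\item The summands of $D_j$ have all levels equal to $j$, and those of $T_j$ have all levels in $\{j-1,j\}$. Except in the case of $T_1$, all bases have exactly one element.
\item Let $P$ be elementary with base $J$, and let $\pi_F$ be a face map on its target with $|F|\ge2$. Then either $\pi_FP$ is elementary and its levels are among those of $P$, or $\pi_FP=\pi_{J'}$ for some $J'\subset J$ with $|J'|\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Ad 1 and 2.} For $k=1$ we have $D_jx=\mu_j(x)\otimes(x_1-x_0)$ and $T_jx=\mu_j(x)\otimes(D_{j-1}x-D_jx)$, which are of the stated form. For the induction on $k$, note that an elementary operator applied to a face of $x$ is an elementary operator in $x$. If its levels are at most $j$, it stays elementary when the factor $\mu_j(x)$ is put in front. The recursion uses only these two operations, apart from the term $\mu_1(x)\otimes D_0x=\mu_1(x)\otimes x$ of $T_1$. That term is elementary with base $\{0,\dots,k\}$.

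The map $D_j$ has $(k+1)!$ summands. The number $t_k$ of summands of $T_j$ satisfies $t_0=0$ and $t_k\le2\,(k+1)!+(k+1)\,t_{k-1}$, whence $t_k\le2k\,(k+1)!$.

\emph{Ad 3.} Every tensor factor has total mass $1$, so $\pi_F$ deletes the factors outside $F$. If a factor $\mu_{j_i}(x_{I_i})$ remains, we are in the first case. Otherwise we are in the second.
\end{proof}

\begin{lem}[norm control]\label{lem:control}
Let $P$ be an elementary operator on $k$-chains with first level $j_1$. Then for all $n\ge0$, $p\in(1,\infty]$ and $c\in V^\lambda_k$,
\[
\bigl\|P|c|\bigr\|_{n,p}\le2K_0\cdot2^{-j_1}\cdot\|c\|_\lambda.
\]
\end{lem}

\begin{proof}
Let $x\in G^{k+1}$, and put $r:=\diam x_{I_1}$ and $m:=j_1+r$. Because the levels and the sets $I_i$ are non-increasing, each measure $\mu_{j_i}(x_{I_i})$ lives on a ball of radius at most $R_m$ around an entry of $x_{I_1}$. Also $J\subset I_1$. So every simplex in the support of $P[x]$ has diameter at most $r+2R_m\le3R_m$.

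Let $y$ be the first entry of $x_{I_1}$. Expanding all tensor factors but the first, we see that $P[x]$ is a convex combination of chains of the form
\[
\frac1{\beta(R_m)}\sum_{z\in yB(R_m)}[z,u].
\]
Here $u$ is a non-empty tuple, since $l+|J|\ge2$. By~\eqref{eq:injective}, each of these chains has $\ell^p$-norm $\beta(R_m)^{-1/p'}$. As $\omega(3R_m)\le\omega(R_m)^3$, we conclude that
\[
\bigl\|P[x]\bigr\|_{n,p}\le\omega(R_m)^{3n}\,\beta(R_m)^{-1/p'}.
\]

The total mass of $|c|$ on the simplices $[x]$ with $\diam x_{I_1}=r$ is at most $M_m(c)\le\lambda(m)\,\|c\|_\lambda$. Summing over $r\in\IN$ and using~\eqref{eq:radii}, we obtain
\[
\bigl\|P|c|\bigr\|_{n,p}\le\|c\|_\lambda\sum_{m\ge j_1}\lambda(m)\,\omega(R_m)^{3n}\,\beta(R_m)^{-1/p'}\le2K_0\cdot2^{-j_1}\cdot\|c\|_\lambda.\qedhere
\]
\end{proof}

\subsection{Completing the proof of the vanishing result}

\begin{proof}[Proof of Proposition~\ref{prop:subdivision}]
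Let $k\ge1$ and $c\in V^\lambda_k$. For an elementary operator $P$, the sum $Pc:=\sum_\sigma c(\sigma)\,P\sigma$ converges absolutely at every simplex by Lemma~\ref{lem:control}, and $|Pc|\le P|c|$. Moreover, $\pi_FP|c|$ is finite everywhere for $|F|\ge2$. This follows from the third part of Lemma~\ref{lem:decomposition}, using Lemma~\ref{lem:control} in the first case and the local summability of $c$ in the second. So $Pc$ is locally summable. Adding up the elementary summands defines the locally summable chains $D_jc$ and $T_jc$.

We check~\eqref{eq:identities}. In degree~$0$ there is nothing to prove. In degree~$1$, the terms $\partial D_jc$, $D_j\partial c$ and $T_j\partial c$ are zero. All remaining terms, evaluated on a simplex $\sigma$, are fixed finite linear combinations of
\[
\sigma,\qquad P\sigma,\qquad\pi_FP\sigma,\qquad P\pi_I\sigma,
\]
with $P$ elementary and $|F|,|I|\ge2$. The identities hold for each $\sigma$ by Lemma~\ref{lem:identities}. We multiply them by $c(\sigma)$ and sum over $\sigma$. All the resulting sums converge absolutely at every simplex: we have just seen this for $P|c|$ and $\pi_FP|c|$, and for $P\pi_I|c|$ it follows from Lemma~\ref{lem:control} and $\bigl\|\pi_I|c|\bigr\|_\lambda\le\|c\|_\lambda$. By Fubini's theorem, the identities hold for $c$.

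For the estimates, it suffices to treat one elementary summand $P$ at a time, since the number of summands is bounded in terms of $k$ alone.
\begin{itemize}
\item Let $P$ be a summand of $D_j$ or of $T_{j+1}$. Its base has one element and its levels are at least $j$. Hence every $\pi_FP$ with $|F|\ge2$ is elementary with levels at least $j$. Lemma~\ref{lem:control} gives $N_{n,p}(Pc)\le2K_0\,2^{-j}\,\|c\|_\lambda$. This proves~\eqref{eq:est1}.
\item Lemma~\ref{lem:control}, applied to the summands of $T_1$, proves~\eqref{eq:est2}.
\item Let $P$ be a summand of $T_1$ and let $|F|\ge2$. If $\pi_FP$ is elementary, then $\bigl\|\pi_FP|c|\bigr\|_{n,p}\le K_0\,\|c\|_\lambda$. Otherwise $\pi_FP=\pi_{J'}$ with $|J'|\ge2$, and this norm is at most $N_{n,p}(c)$. This proves~\eqref{eq:est3}.
\item An elementary operator sends simplices to probability measures, so $\|Pc\|_{0,1}\le\|c\|_{0,1}$. This proves~\eqref{eq:est4}.\qedhere
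\end{itemize}
\end{proof}

\end{document}
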